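\documentclass[11pt,letterpaper]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm,algorithm,algorithmic,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\FEF}{\ensuremath{\mathsf{FEF}}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}

\title{\bfseries Truthful, Envy-Free, and Approximately Efficient\\ Allocations under Constraints}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the allocation of $m$ divisible goods to $n$ strategic agents under generalized assignment constraints, without money. No mechanism is truthful, envy-free, and Pareto-optimal. Barman, Caragiannis, and Shyam asked whether truthfulness can be reconciled with approximate versions of the other two properties. We show that, in broad classes of instances, truthfulness and envy-freeness among the agents can both be kept \emph{exactly}, at the price of a constant factor in efficiency.

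First, for arbitrary agent-specific sizes and budgets, we give a group-strategyproof mechanism with no feasible envy between agents that is within a factor $2+m/n$ of Pareto-optimality and of the maximum Nash welfare. For one-sided matching the factor is $2$. Next, when the agents share a constraint, we obtain the factor $e+1$ for any number of goods. These two mechanisms leave goods to charity, and an agent may envy the charity. Finally, we show how to eliminate the charity by randomizing the supply with a Yule process. For one-sided matching, this gives constant-factor mechanisms that allocate everything and satisfy either one of truthfulness and envy-freeness exactly, and the other within a factor $1+O(1/n)$.
\end{abstract}

\section{Introduction}
A rule for sharing resources is usually judged by three standards. It should be fair, in that no agent envies another. It should be efficient, in that the agents cannot all be made better off. And it should be truthful, since the preferences on which the first two standards rest are known only to the agents. For divisible goods, the first two can be met together, both without constraints~\cite{V74} and in one-sided matching markets~\cite{HZ79}. The third cannot be added~\cite{Z90,BCS26}.

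In applications, agents are also limited in what they can hold. Under \emph{generalized assignment constraints}, each agent measures goods by her own sizes and has her own budget. One-sided matching, also called random assignment, is the case in which all sizes and budgets equal one. The appropriate fairness notion is \emph{feasible envy-freeness} (\FEF)~\cite{BKSS23}. It compares an agent's bundle with the parts of other bundles that she could hold, and with the parts of the unassigned goods, called the charity, that she could hold.

Barman, Caragiannis, and Shyam~\cite{BCS26} proved that an \FEF{} and Pareto-optimal allocation always exists and that no truthful mechanism always finds one. They also gave a truthful \FEF{} mechanism for two agents, and asked what truthful mechanisms can achieve if fairness and efficiency are approximated. There is an easy baseline: offer each agent a $1/n$ fraction of every good and let her keep the best feasible part. This is truthful and creates no envy between agents, but it can lose a factor $n$ for everyone. The question is whether the incompatibility costs such a factor, or only a constant.

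\subsection{Our Results and Contributions}
We call an allocation $\alpha$-\emph{efficient} if no feasible allocation multiplies the agents' values by more than $\alpha$ on average. Such an allocation is $\alpha$-approximately Pareto-optimal and is an $\alpha$-approximation of the maximum Nash welfare.
\medskip

\noindent{\bf Agent-Specific Constraints:} For arbitrary sizes and budgets, there is a deterministic, truthful mechanism that is exactly \FEF{} among the agents and $(2+m/n)$-efficient (Theorem~\ref{thm:general}). It is group-strategyproof, even if the sizes and budgets are private. If no agent has room for more than one whole good, it is $2$-efficient for every $m$. In particular, one-sided matching admits a truthful, envy-free, $2$-efficient lottery over partial matchings. We know of no published mechanism for this model that combines truthfulness and envy-freeness with a constant efficiency guarantee.
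\medskip

\noindent{\bf Any Number of Goods:} If the agents' constraints agree up to a factor $\kappa$, there is a truthful mechanism that is exactly \FEF{} among the agents and $(e+\kappa)$-efficient for all $m$ (Theorem~\ref{thm:common}). A common constraint gives the factor $e+1<3.72$.
\medskip

\noindent{\bf No Charity:} The two mechanisms above discard goods in order to create incentives. For one-sided matching, we give two mechanisms that allocate everything (Theorem~\ref{thm:complete}). One is truthful, $(1+2/n)$-\FEF{}, and $21$-efficient. The other is exactly \FEF{}, $(1+1/n)$-truthful, and $12$-efficient. Both extend to unit sizes and budgets of at least $m/n\ge1$, with a further factor $m/n$ in efficiency. This covers the unconstrained setting.

The key step is to let the supply of each good follow a Yule process, so that the quantity sold is a martingale in the price. The expected consumption of a good then depends on the reports only through whether anybody takes it. As a result, one agent has little influence on what is left over.
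\medskip

\noindent{\bf What Is Not Achieved:} Theorems~\ref{thm:general} and~\ref{thm:common} do not bound envy towards the charity, and Theorem~\ref{thm:complete} has an error of order $1/n$. Hence, we do not settle the other question of~\cite{BCS26}, namely whether exact truthfulness and exact \FEF{}, charity included, are compatible for $n\ge 3$. Also, our factors are not constant in general when both $m/n$ and $\kappa$ are large.

\subsection{Additional Related Work}
The closest work is that of Cole, Gkatzelis, and Goel~\cite{CGG13}, who introduced two truthful mechanisms on which we build. Their \emph{strong demand matching} mechanism gives each unconstrained agent a share of a single good, and they analyze it when all goods are in high demand. Section~\ref{sec:general} extends it to constrained agents, through the theory of Demange and Gale~\cite{DG85}, and gives an analysis that needs no assumption on demand. Their \emph{partial allocation} mechanism guarantees each agent a $1/e$ fraction of her proportionally fair value. They prove it envy-free for unconstrained additive valuations and for Leontief valuations. Section~\ref{sec:common} adds reserve prices to it and proves envy-freeness by duality. For the same two requirements in settings with money and capacities, see Cohen et al.~\cite{CFFKO10}.

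For one-sided matching, earlier efficiency guarantees give up truthfulness or fairness. Abebe et al.~\cite{ACGH20} give a truthful mechanism with a $2^{O(\sqrt{\log n})}$ approximation and no guarantee on envy. Their benchmark applies to each agent separately and is, in that respect, more demanding than ours. We borrow from them the idea of running a wasteful mechanism on a random half of the agents, with the uniform lottery as an outside option. Passing a surplus to excluded agents also appears in Faltings~\cite{F04}. Garg, Tao, and V\'egh~\cite{GTV25} compute envy-free lotteries that are within a factor of about $e^{1/e}$ of Pareto-optimality, without addressing incentives. Tr\"obst and Vazirani~\cite{TV24} show that Nash bargaining is $2$-envy-free and $2$-truthful. Truthful and envy-free mechanisms that use only rankings are studied in~\cite{SP20,BE23}, where strong limits on their efficiency are established.

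\section{Notation and Preliminaries}\label{sec:prelim}
Let $N=[n]$ be the set of agents, with $n\geq 2$, and let $[m]$ be the set of goods. An allocation consists of bundles $x_i\in[0,1]^m$ with $\sum_i x_i\le\one$, and the charity is $\one-\sum_i x_i$. Agent $i$ has a nonzero vector of values $v_{i,g}\ge0$, sizes $s_{i,g}>0$, and a budget $B_i>0$. Her value for a bundle $y$ is $v_i(y)=v_i\cdot y$, and $y$ is feasible for her if $s_i\cdot y\le B_i$. An allocation is feasible if each bundle is feasible for its owner. We write $e_g$ for the $g$th unit vector, $|y|=\sum_g y_g$, and $T+i$, $T-i$ for adding and removing an agent.
\medskip

\noindent\textbf{Fairness and Efficiency Notions.}
\begin{definition}
A feasible allocation $x$ is $\beta$-\FEF{} \emph{among the agents} if $v_i(y)\le\beta\, v_i(x_i)$ for all agents $i,j$ and all bundles $y\le x_j$ that are feasible for $i$. It is $\beta$-\FEF{} if this also holds with the charity in place of $x_j$. We omit $\beta$ when it equals $1$.
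\end{definition}

\begin{definition}
A feasible allocation $x$ is $\alpha$-\emph{efficient} if all values $v_i(x_i)$ are positive and, for every feasible allocation $y$,
\[ \sum_{i\in N}\frac{v_i(y_i)}{v_i(x_i)}\le\alpha n. \]
\end{definition}
In this case, no feasible $y$ has $v_i(y_i)\ge\alpha v_i(x_i)$ for all $i$ with one inequality strict. By the AM--GM inequality, the geometric mean of the values in $x$ is at least $1/\alpha$ times its maximum.
\medskip

\noindent\textbf{Truthful Mechanisms.} A mechanism maps reported valuations to a feasible allocation. Unless we say otherwise, the constraints are public. A mechanism is $\beta$-\emph{truthful} if, whatever the others report, no misreport gives an agent more than $\beta$ times the value she gets from the truth. It is \emph{truthful} if $\beta=1$. It is \emph{group-strategyproof} if no joint misreport makes every member of a nonempty coalition strictly better off.
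\medskip

\noindent\textbf{Slot Markets.} Sections~\ref{sec:general} and~\ref{sec:complete} use the following auxiliary market. Each good $g$ has $n+1$ slots, with \emph{ceilings} $\ell_{g,1}>\dots>\ell_{g,n+1}>0$. Each of at most $n$ participants submits a \emph{bid}, which consists of one function $\varphi_{i,g}$ for each good. Each function is either identically zero or an increasing bijection of $(0,\infty)$, and at least one is nonzero.

Consider a vector of \emph{levels} $q\in(0,\infty)^m$ and an assignment $\sigma$ of one good to each participant. Write $k_g=|\sigma^{-1}(g)|$. The pair $(q,\sigma)$ is \emph{admissible} if it satisfies (E1) and (E2) below, and it is an \emph{equilibrium} if it also satisfies (E3).
\begin{itemize}
\item[(E1)] For each participant $i$, the good $\sigma(i)$ maximizes $\varphi_{i,g}(q_g)$ over $g$. This maximum is her \emph{utility}.
\item[(E2)] $q_g\le\ell_{g,\max(k_g,1)}$ for each $g$.
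\item[(E3)] $q_g\ge\ell_{g,k_g+1}$ for each $g$.
\end{itemize}

\begin{fact}[Demange and Gale~\cite{DG85}]\label{fact:DG}
There is an equilibrium whose levels are coordinate-wise at least those of every equilibrium; call any such equilibrium \emph{greatest}. No nonempty coalition can change its bids so that, in a greatest equilibrium of the new market, every member's good and level are strictly better, according to her original bid, than her utility in a greatest equilibrium of the original market.
\end{fact}

This is the existence and group-strategyproofness of the minimum-price Walrasian equilibrium for unit-demand buyers with general utilities. To translate, make each slot an object with reserve price $-\log\ell_{g,k}$, and let buyer $i$ have utility $\log\varphi_{i,g}(e^{-\pi})$ for a slot of $g$ at price $\pi$. Set the outside options low enough that they are never used. In a Walrasian equilibrium, the occupied slots of $g$ have a common price $-\log q_g$ and the others are at their reserve prices. This yields (E1)--(E3), and the converse is immediate. A zero function can be replaced by $t\mapsto\eps t$ for a small $\eps$ without changing the equilibria.

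We also need the following standard consequence.

\begin{lemma}\label{lem:admissible}
If $(q,\sigma)$ is a greatest equilibrium and $(q',\sigma')$ is admissible, then $q'\le q$. In particular, removing participants never lowers a level of the greatest equilibrium.
\end{lemma}
\begin{proof}
Let $H=\{g:q'_g>q_g\}$, and let $I$ be the set of participants with strictly higher utility at $q'$ than at $q$. Then $\sigma^{-1}(H)\subseteq I\subseteq(\sigma')^{-1}(H)$. For $g\in H$ we have $\ell_{g,k_g+1}\le q_g<q'_g\le\ell_{g,\max(k'_g,1)}$, so $k'_g\le k_g$. Hence, both inclusions are equalities and $k'_g=k_g$ on $H$. Assign $I$ according to $\sigma'$ and everyone else according to $\sigma$. With the levels $\max(q,q')$, this is an equilibrium, so $H$ is empty. For the second claim, note that an equilibrium remains admissible when participants are removed.
\end{proof}

\section{Truthful Mechanisms under Agent-Specific Constraints}\label{sec:general}
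In this section, the sizes and budgets are arbitrary and may be private. An agent who is given a bundle that she cannot hold keeps its best feasible part. Write $c_{i,g}=\min\{1,B_i/s_{i,g}\}$ for the largest amount of good $g$ that agent $i$ can hold.

The mechanism posts one level $q_g$ for each good, and each agent takes as much of a single good as the level and her budget allow. Her value $v_{i,g}\min\{q_g,c_{i,g}\}$ is not strictly increasing in the level, so we perturb it and pass to a limit.

\begin{algorithm}[h]
\caption{\textsc{SingleGood}}\label{alg:single}
\begin{algorithmic}[1]
\STATE For $\eps>0$, form the slot market with ceilings $\ell_{g,k}=1/k$ and bids $\varphi^\eps_{i,g}(t)=v_{i,g}\min\{t,c_{i,g}\}+\eps t$.
\STATE Let $(q^\eps,\sigma^\eps)$ be the greatest equilibrium with the lexicographically first assignment.
\STATE Let $(q,\sigma)$ be the limit of $(q^\eps,\sigma^\eps)$ as $\eps\downarrow0$.
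\RETURN the bundles $x_i=\min\{q_{\sigma(i)},c_{i,\sigma(i)}\}\,e_{\sigma(i)}$.
\end{algorithmic}
\end{algorithm}

The limit exists because, for fixed reports, $\eps\mapsto(q^\eps,\sigma^\eps)$ is a bounded semialgebraic function of one variable. In particular, $\sigma^\eps=\sigma$ for all small $\eps$. Passing to the limit in (E1)--(E3) gives
\begin{equation}\label{eq:limit}
v_i(x_i)=\max_g v_{i,g}\min\{q_g,c_{i,g}\}>0
\qquad\text{and}\qquad
\frac1{k_g+1}\le q_g\le\frac1{\max(k_g,1)}.
\end{equation}

\begin{theorem}\label{thm:general}
Under generalized assignment constraints, Algorithm~\ref{alg:single} is group-strategyproof with respect to values, sizes, and budgets. Its output is feasible, \FEF{} among the agents, and $(2+m/n)$-efficient. If $s_{i,g}\ge B_i$ for all $i$ and $g$, its output is $2$-efficient.
\end{theorem}
\begin{proof}
Each bundle fits its owner's budget, and at most $k_gq_g\le1$ of good $g$ is allocated. So the output is feasible. A part of $x_j$ that is feasible for agent $i$ contains only the good $g=\sigma(j)$, in an amount at most $\min\{q_g,c_{i,g}\}$. By~\eqref{eq:limit}, she values it at most $v_i(x_i)$.

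Next, suppose that a coalition misreports and obtains the limit $(q',\sigma')$. A member $i$ with $\sigma'(i)=g$ then has true value at most $v_{i,g}\min\{q'_g,c_{i,g}\}$. This is the limit of her true bid $\varphi^\eps_{i,g}$ at the level she receives in the perturbed market. Likewise, her truthful value is the limit of her truthful utility in the perturbed market. If all members gained strictly, they would therefore all gain strictly for some small $\eps$. This contradicts Fact~\ref{fact:DG}.

For efficiency, \eqref{eq:limit} gives, for all $i$ and $g$,
\[
\frac{v_{i,g}}{v_i(x_i)}\le\max\Big\{k_g+1,\ \frac{s_{i,g}}{B_i}\Big\}\le k_g+\max\Big\{1,\ \frac{s_{i,g}}{B_i}\Big\}.
\]
Let $y$ be a feasible allocation. Multiply by $y_{i,g}$ and sum. Since $\sum_iy_{i,g}\le1$ and $\sum_gk_g=n$, we get
\[
\sum_i\frac{v_i(y_i)}{v_i(x_i)}\le n+\sum_{i,g}y_{i,g}\max\Big\{1,\ \frac{s_{i,g}}{B_i}\Big\}.
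\]
The last sum is at most $\sum_i|y_i|+\sum_i s_i\cdot y_i/B_i\le m+n$. If $s_{i,g}\ge B_i$ throughout, it equals $\sum_i s_i\cdot y_i/B_i\le n$.
\end{proof}

The baseline from the introduction is $n$-efficient. Choosing between it and Algorithm~\ref{alg:single} on the basis of $n$ and $m$ thus gives the factor $\min\{n,2+m/n\}\le1+\sqrt{m+1}$ on all instances.

\section{Truthful Mechanisms for Any Number of Goods}\label{sec:common}
When there are many more goods than agents, a bundle has to contain many goods. This section removes the dependence on $m$ when the constraints are similar. Define
\[
r_g=\max_i\frac{s_{i,g}}{B_i},\qquad \kappa=\max_{i,g}\frac{r_g}{s_{i,g}/B_i},\qquad \rho=\frac{r}{e}.
\]
A bundle $y$ with $r\cdot y\le1$ is feasible for every agent, and a bundle that is feasible for some agent has $r\cdot y\le\kappa$. A common constraint has $\kappa=1$.

We leave the constraints out of the optimization and charge the reserve prices $\rho$ instead. For $S\subseteq N$, let
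\begin{equation}\label{eq:W}
W(S)=\max\Big\{\sum_{k\in S}\big(\log v_k(y_k)-\rho\cdot y_k\big)\ :\ y_k\ge0,\ \sum_{k\in S}y_k\le\one\Big\}.
\end{equation}

\begin{algorithm}[h]
\caption{\textsc{ReservedPartialAllocation}}\label{alg:reserve}
\begin{algorithmic}[1]
\STATE Let $y$ attain $W(N)$, and set $u_i=v_i(y_i)$ for each agent $i$.
\RETURN the bundles $x_i=f_iy_i$, where $f_i=\exp\big(W(N)-W(N-i)\big)/u_i$.
\end{algorithmic}
\end{algorithm}

The KKT conditions of~\eqref{eq:W} for $S=N$ give \emph{optimal prices} $p\ge\rho$ with the following properties. A good with $p_g>\rho_g$ is fully allocated in $y$. Also, $v_{k,g}\le u_kp_g$, with equality when $y_{k,g}>0$. Consequently, $p\cdot y_k=1$ for every agent $k$. The same holds for every $S$.

For any $\pi\ge\rho$, put $\beta_k(\pi)=\max_gv_{k,g}/\pi_g$ and
\[
D_S(\pi)=\sum_g(\pi_g-\rho_g)+\sum_{k\in S}\big(\log\beta_k(\pi)-1\big).
\]
Every bundle $z$ satisfies $\log v_k(z)\le\log\beta_k(\pi)+\pi\cdot z-1$. Hence $W(S)\le D_S(\pi)$, and the KKT conditions show that equality holds at optimal prices for $S$.

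\begin{lemma}\label{lem:monotone}
If $\pi$ is a vector of optimal prices for $S\subseteq N$, then $\pi\le p$.
\end{lemma}
\begin{proof}
Suppose that $\lambda=\max_g\pi_g/p_g>1$, and let $G$ be the set of goods attaining this maximum. These goods are priced above the reserve, so they are fully allocated in the solution for $S$. Let $I$ be the set of agents who receive some of them there. Each agent spends $1$, so $\sum_{g\in G}\pi_g\le|I|$.

An agent $k\in I$ has $\beta_k(\pi)\le u_k/\lambda$. On the other hand, every good $h$ with $y_{k,h}>0$ gives $\beta_k(\pi)\ge u_kp_h/\pi_h$, and so $h\in G$. Thus, in $y$, the agents of $I$ spend only on $G$. This gives $|I|\le\sum_{g\in G}p_g<\sum_{g\in G}\pi_g$, a contradiction.
\end{proof}

\begin{lemma}\label{lem:swap}
For distinct agents $i$ and $j$, we have $v_i(y_j)/u_j\le\exp\big(W(N-j)-W(N-i)\big)$.
\end{lemma}
\begin{proof}
Let $R=N-i-j$, let $\pi$ be optimal prices for $N-j$, and set $\theta=u_i/\beta_i(\pi)$. By Lemma~\ref{lem:monotone}, $\theta\le1$. We will bound $W(N-i)$ using the prices $\pi'=\max(\pi,\theta p)$. Write $d=\pi'-\pi\ge0$. We use repeatedly that
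\begin{equation}\label{eq:log}
\theta-t\le\log(\theta/t)\qquad\text{for }0<t\le\theta\le1.
\end{equation}

If $g$ is not fully allocated in $y$, then $\theta p_g\le\rho_g\le\pi_g$, so $d_g=0$. If $y_{i,g}>0$, then $\pi_g\ge v_{i,g}/\beta_i(\pi)=\theta p_g$, so again $d_g=0$. Therefore,
\begin{equation}\label{eq:dsum}
\sum_gd_g=d\cdot y_j+\sum_{k\in R}d\cdot y_k.
\end{equation}

We claim that $d\cdot y_k\le\log\beta_k(\pi)-\log\beta_k(\pi')$ for each $k\in R$. Let $t$ be the minimum of $\pi_g/p_g$ over the support of $y_k$. If $t\ge\theta$, the left side is zero and the right side is nonnegative. If $t<\theta$, then $d\cdot y_k\le(\theta-t)\,p\cdot y_k=\theta-t$, while $\beta_k(\pi)\ge u_k/t$ and $\beta_k(\pi')\le u_k/\theta$. The claim now follows from~\eqref{eq:log}.

Let $\gamma=\min(\pi,\theta p)\cdot y_j\in(0,\theta]$. Since $d=\theta p-\min(\pi,\theta p)$, the claim and~\eqref{eq:dsum} give
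\[
D_R(\pi')-D_R(\pi)\le d\cdot y_j=\theta-\gamma\le\log(\theta/\gamma).
\]
Using $\beta_j(\pi')\le u_j/\theta$ and $W(N-j)=D_R(\pi)+\log\beta_i(\pi)-1$, we obtain
\[
W(N-i)\le D_R(\pi')+\log\frac{u_j}{\theta}-1\le W(N-j)+\log\frac{u_j}{\gamma\,\beta_i(\pi)}.
\]
Finally, $v_{i,g}\le\min\{\beta_i(\pi)\pi_g,\ u_ip_g\}=\beta_i(\pi)\min\{\pi_g,\theta p_g\}$ for every $g$. So $v_i(y_j)\le\gamma\,\beta_i(\pi)$, and the lemma follows.
\end{proof}

\begin{theorem}\label{thm:common}
Algorithm~\ref{alg:reserve} is truthful. Its output is feasible, \FEF{} among the agents, and $(e+\kappa)$-efficient.
\end{theorem}
\begin{proof}
Dropping agent $i$ from $y$ shows that $W(N-i)\ge W(N)-\log u_i+\rho\cdot y_i$. Also, $W(N-i)\le D_{N-i}(p)=W(N)-\log u_i+1$. Hence,
\[ 1/e\le f_i\le e^{-\rho\cdot y_i}. \]
It follows that $r\cdot x_i\le e\,(\rho\cdot y_i)\,e^{-\rho\cdot y_i}\le1$, so the output is feasible.

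Suppose that a report of agent $i$ leads to the solution $y'$. The logarithm of her true value is then the objective of~\eqref{eq:W} at $y'$, evaluated with her true valuation, minus $W(N-i)$. The truthful report maximizes this quantity.

By Lemma~\ref{lem:swap},
\[
v_i(x_j)=e^{W(N)-W(N-j)}\,\frac{v_i(y_j)}{u_j}\le e^{W(N)-W(N-i)}=v_i(x_i),
\]
so no agent envies another.

Lastly, $\sum_g(p_g-\rho_g)\le\sum_kp\cdot y_k=n$. Thus, every feasible allocation $z$ satisfies
\[
\sum_i\frac{v_i(z_i)}{v_i(x_i)}\le e\sum_ip\cdot z_i\le e\sum_g(p_g-\rho_g)+\sum_ir\cdot z_i\le(e+\kappa)n.\qedhere
\]
\end{proof}

\section{Can the Charity Be Eliminated?}\label{sec:complete}
In this section, all sizes equal $1$, $m\ge n$, and $B_i\ge m/n$ for every agent. One-sided matching is the case $m=n$ and $B_i=1$, and large budgets give the unconstrained setting. Our mechanisms allocate all goods and give every agent a bundle of size exactly $m/n$. Every bundle is then feasible for every agent, and \FEF{} coincides with ordinary envy-freeness.

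A natural plan is to run a slot market and share out what remains. The difficulty is that, with the ceilings $1/k$, one report can change the leftover of many goods at once. We choose random ceilings under which this does not happen in expectation.

\subsection{A Market with Martingale Supply}
Let $\mu_i=v_i(\one)/m$ and $w_i=v_i-\mu_i\one$. Define the centering map $\Pi z=z-(|z|/m)\one$, and note that $v_i\cdot\Pi z=w_i\cdot z$. Agent $i$ bids $\varphi_{i,g}(t)=w_{i,g}^+\,t$, where $w^+=\max(w,0)$. An agent with $w_i=0$ stays out of every market and takes nothing from it.

For each good $g$, draw $\xi_g$ uniformly from $[0.9,1]$. Also draw times $0=\tau_{g,1}<\tau_{g,2}<\cdots$, where $\tau_{g,k+1}-\tau_{g,k}$ is exponential with rate $k$. All draws are independent. The ceilings are
\[ \ell_{g,k}=\xi_g\,e^{-\tau_{g,k}}. \]
The counting process $Y_g(t)=|\{k:\tau_{g,k}\le t\}|$ is a Yule process.

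\begin{fact}[see {\cite[Chapter III]{AN72}}]\label{fact:yule}
The process $M_g(t)=e^{-t}Y_g(t)$ is an $L^2$-bounded martingale. Its limit $M_g(\infty)$ is exponential with mean $1$.
\end{fact}

For $A\subseteq N$, let $(q^A,\sigma^A)$ be the greatest equilibrium for the agents in $A$, with lexicographic tie-breaking, and let $k^A$ be its vector of counts. Taking expectations over the ceilings, define
\[
z_i^A=\E\big[q^A_{\sigma^A(i)}e_{\sigma^A(i)}\big],\qquad Z^A=\sum_{i\in A}z_i^A,\qquad U_i^A=w_i\cdot z_i^A=\E\big[\max_gw_{i,g}^+q_g^A\big].
\]
Note that $|z_i^A|\le1$. We record two consequences of Section~\ref{sec:prelim}, which hold in each realization and hence in expectation.
\begin{itemize}
\item[(P1)] For $i,j\in A$, we have $w_i\cdot z_j^A\le U_i^A$. This is (E1).
\item[(P2)] Let $i\notin T$, and let $j\notin T$ be a participant with any bid, such as another agent or a misreport of $i$. Then $w_i\cdot z_j^{T+j}\le U_i^{T+i}$. This is Fact~\ref{fact:DG}.
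\end{itemize}

A single realization may use more than the whole supply of a good. The next lemma shows that the expected allocation does not.

\begin{lemma}\label{lem:martingale}
For every set $A$ and good $g$, we have $Z_g^A=\E\big[\xi_g\,\one\{k_g^A\ge1\}\big]\le1$. Moreover, the numbers $p_g=1/\E[q_g^N]$ satisfy $\sum_gp_g\le17m/6$.
\end{lemma}
\begin{proof}
Fix $A$ and $g$, and drop the superscript $A$. Condition on all the $\xi$'s and on the Yule processes of the other goods. Let $P=\log(\xi_g/q_g)\ge0$.

First, $P$ is a stopping time of $Y_g$. By Lemma~\ref{lem:admissible}, $P\le t$ holds exactly when some admissible pair has $q'_g=\xi_ge^{-t'}$ with $0\le t'\le t$. For such a pair, condition (E2) at $g$ reads $\max(k'_g,1)\le Y_g(t')$. This involves only the restriction of $Y_g$ to $[0,t]$.

Second, almost surely $Y_g(P)=\max(k_g,1)$. If $k_g=0$, then $P=0$ and the claim holds. If $k_g=k\ge1$, then $\tau_{g,k}\le P\le\tau_{g,k+1}$, so we need only exclude $P=\tau_{g,k+1}$. Let $P^{(k)}$ be the infimum of $\log(\xi_g/q'_g)$ over admissible pairs with at most $k$ agents on $g$. It is a function of $\tau_{g,1},\dots,\tau_{g,k}$, and by Lemma~\ref{lem:admissible} it equals $P$ when $k_g=k$. Given these times, $\tau_{g,k+1}$ has a density. Hence, it equals $P^{(k)}$ with probability zero.

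It follows that $k_gq_g=\xi_gM_g(P)-\xi_g\one\{k_g=0\}$ almost surely. Optional stopping gives $\E[M_g(P)]=1$, which proves the first statement.

For the second statement, take $A=N$. The variable $M_g(P)$ is a conditional expectation of $M_g(\infty)$. The Cauchy--Schwarz and Jensen inequalities therefore give
\[
\E[Y_g(P)]\cdot\E[e^{-P}]\ge\Big(\E\sqrt{M_g(P)}\Big)^2\ge\Big(\E\sqrt{M_g(\infty)}\Big)^2=\frac\pi4.
\]
Since $q_g\ge0.9e^{-P}$, we get $p_g\le\frac{40}{9\pi}\E[Y_g(P)]\le\frac{17}{12}\E[k_g+1]$. Summing over the goods gives $\sum_gp_g\le\frac{17}{12}(n+m)\le17m/6$.
\end{proof}

Total consumption thus depends only on which goods are taken at all. This limits the influence of any one participant.

\begin{lemma}\label{lem:influence}
Let $i\notin T$, and let $j\notin T$ be a participant with any report. Then
\[ -\mu_i\le w_i\cdot\big(Z^{T+j}-Z^T\big)\le U_i^{T+i}. \]
\end{lemma}
\begin{proof}
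We may assume that $w_i$ and $w_j$ are nonzero, since otherwise the middle term vanishes. We first show that, almost surely, $k^{T+j}-k^T$ is a unit vector.

Define the weight of an assignment $\sigma'$ with counts $k'$ as
\[
\prod_hw^+_{h,\sigma'(h)}\prod_g\prod_{k\le k'_g}\ell_{g,k}
=\prod_h\big(w^+_{h,\sigma'(h)}q_{\sigma'(h)}\big)\prod_g\prod_{k\le k'_g}\frac{\ell_{g,k}}{q_g},
\]
where $h$ ranges over the participants and $q$ is the equilibrium vector of levels. The equilibrium assignment maximizes the first product on the right by (E1), and the second by (E2) and (E3). So it corresponds to a maximum-weight matching of the participants to slots. If two assignments of positive weight have different counts at $g$, the ratio of their weights is a nonzero power of $\xi_g$ times a quantity independent of $\xi_g$. Hence, almost surely, all maximum-weight matchings use the same slots.

Take optimal matchings for $T$ and for $T+j$. Their symmetric difference contains an alternating path that starts at $j$ and ends at a slot unused by the matching for $T$. Exchanging the edges of this path turns the two matchings into matchings for $T+j$ and for $T$, with the same product of weights. So both new matchings are optimal. The slots used for $T+j$ are therefore those used for $T$, together with one more.

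By Lemma~\ref{lem:martingale}, $Z^{T+j}-Z^T$ is now the expectation of a random vector that is either zero or equal to $\xi_ge_g$ for a good $g$ with $k_g^T=0$. The lower bound follows from $w_{i,g}\ge-\mu_i$ and $\xi_g\le1$.

For the upper bound, fix a realization and such a good $g$, so that $q_g^T=\xi_g$. Suppose that agent $i$ joins $T$ and bids only on $g$. Placing her on $g$ and keeping $(q^T,\sigma^T)$ gives an admissible pair. By Lemma~\ref{lem:admissible}, she receives $g$ at level $\xi_g$. By Fact~\ref{fact:DG}, her utility under her true bid is at least $w_{i,g}^+\xi_g$. Taking expectations completes the proof.
\end{proof}

\subsection{The Mechanisms}
Both mechanisms start from equal division and add centered market bundles. In the first, a random half of the agents use the market and the other half supply what they take. In the second, all agents do both. Let $a=\lfloor n/2\rfloor$ and $b=n-a$, and let $A$ be a uniformly random set of $a$ agents. Define
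\begin{align}
x_i&=\frac1n\one+\frac12\,\E_A\Big[\one\{i\in A\}\,\Pi z_i^A-\one\{i\notin A\}\,\frac{\Pi Z^A}{b}\Big],\label{eq:mechA}\\
\hat x_i&=\frac1n\one+\frac13\Big(\Pi z_i^N-\frac{\Pi Z^N}{n}\Big).\label{eq:mechB}
\end{align}
All randomness is averaged out, so both are deterministic functions of the reports.

\begin{theorem}\label{thm:complete}
Suppose that all sizes are $1$, $m\ge n$, and $B_i\ge m/n$ for all $i$. Then both mechanisms output feasible allocations with empty charity. Furthermore:
\begin{itemize}
\item[(a)] Mechanism~\eqref{eq:mechA} is truthful, $(1+2/n)$-\FEF{}, and $(21m/n)$-efficient.
\item[(b)] Mechanism~\eqref{eq:mechB} is $(1+1/n)$-truthful, \FEF{}, and $(12m/n)$-efficient.
\end{itemize}
\end{theorem}
\begin{proof}
\emph{Feasibility.} In both formulas, the terms added to $\frac1n\one$ sum to zero over the agents, and each has coordinate sum zero. So every good is fully allocated and every bundle has size $m/n$. It remains to check nonnegativity. We have $\Pi z_i^A\ge z_i^A-\frac1n\one$, and Lemma~\ref{lem:martingale} gives $\Pi Z^A\le\one$. Write $\bar z_i=\E_A[z_i^A\mid i\in A]$ and $\bar U_i=w_i\cdot\bar z_i$. Since $a/n\le1/2$,
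\[
x_i\ge\frac1{4n}\one+\frac a{2n}\bar z_i
\qquad\text{and}\qquad
\hat x_i\ge\frac1{3n}\one+\frac13z_i^N.
\]
This proves feasibility. As $v_i\ge w_i$, it also shows that
\begin{equation}\label{eq:values}
v_i(x_i)\ge\frac mn\cdot\frac{\mu_i}4+\frac a{2n}\bar U_i
\qquad\text{and}\qquad
v_i(\hat x_i)\ge\frac mn\cdot\frac{\mu_i}3+\frac13U_i^N.
\end{equation}

\emph{Efficiency.} By Lemma~\ref{lem:admissible}, $q^A\ge q^N$ in every realization. Hence, $w_{i,g}^+\le p_gU_i^A$ for all $g$ whenever $i\in A$. Thus, for any allocation $y$, both $U=\bar U_i$ and $U=U_i^N$ satisfy $v_i(y_i)\le\mu_i|y_i|+U\,(p\cdot y_i)$. Using~\eqref{eq:values}, $a/n\ge1/3$, and Lemma~\ref{lem:martingale}, we obtain
\[
\sum_i\frac{v_i(y_i)}{v_i(x_i)}\le\sum_i\Big(\frac{4n}m|y_i|+6\,p\cdot y_i\Big)\le4n+17m\le21m.
\]
For $\hat x$, the coefficients $4$ and $6$ both become $3$, and the sum is at most $3n+17m/2\le12m$.
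\medskip

\emph{Incentives and envy in (a).} If $i\notin A$, the term in~\eqref{eq:mechA} does not depend on her report. If $i\in A$, her value for it is $w_i\cdot z_i^A$, which the truthful report maximizes by (P2). So the mechanism is truthful.

Now compare agents $i$ and $j$. Sets $A$ that contain both create no envy, by (P1). Sets that contain neither give the two agents the same term. We pair the remaining sets as $T+i$ and $T+j$, where $T$ is a uniformly random set of $a-1$ agents in $N-i-j$. Each of these two kinds of set has total probability $ab/(n(n-1))$. Therefore,
\begin{align*}
v_i(x_j)-v_i(x_i)
&\le\frac{ab}{2n(n-1)}\,\E_T\Big[w_i\cdot z_j^{T+j}-U_i^{T+i}+\frac{w_i\cdot(Z^{T+j}-Z^{T+i})}{b}\Big]\\
&\le\frac{a}{2n(n-1)}\Big(\E_T\big[U_i^{T+i}\big]+\mu_i\Big).
\end{align*}
The second step uses (P2) and both bounds of Lemma~\ref{lem:influence}. Given $i\in A$, agent $j$ lies outside $A$ with probability $b/(n-1)$. Hence, $\E_T[U_i^{T+i}]\le\frac{n-1}b\bar U_i$. Since $b$ and $n-1$ are both at least $n/2$, inequality~\eqref{eq:values} gives
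\[
v_i(x_j)-v_i(x_i)\le\frac1b\cdot\frac a{2n}\bar U_i+\frac1{n-1}\cdot\frac{\mu_i}4\le\frac2n\,v_i(x_i).
\]

\emph{Incentives and envy in (b).} By (P1), $v_i(\hat x_j)-v_i(\hat x_i)=\frac13w_i\cdot(z_j^N-z_i^N)\le0$, so there is no envy. Let $T=N-i$, and let $i'$ denote a misreport of agent $i$. By (P2), Lemma~\ref{lem:influence}, and~\eqref{eq:values}, her gain from it is
\[
\frac13\big(w_i\cdot z_{i'}^{T+i'}-U_i^N\big)+\frac{w_i\cdot(Z^{T+i}-Z^{T+i'})}{3n}\le\frac{U_i^N+\mu_i}{3n}\le\frac{v_i(\hat x_i)}n.\qedhere
\]
\end{proof}

\section{Conclusion}
Truthfulness and envy-freeness among the agents cost only a constant factor in efficiency when the number of goods is linear in the number of agents, when goods are large, or when the constraints are similar. In one-sided matching, a constant factor remains possible with no charity at all, if one of the two requirements is relaxed by $O(1/n)$.

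Several questions remain. Can the error term in Theorem~\ref{thm:complete} be removed? Is a constant factor possible for arbitrary agent-specific constraints and arbitrarily many goods? We have also not addressed the running time of the mechanisms. Finally, the existence of an exactly truthful and exactly \FEF{} mechanism for three or more agents under generalized assignment constraints~\cite{BCS26} is still open.

\end{document}
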